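\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dis}{\mathcal{D}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of the failure of the curvature-dimension condition in smooth sub-Finsler manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

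\begin{document}
\maketitle

\begin{abstract}
According to a theorem of Magnabosco and Rossi, a sub-Finsler manifold with a smooth strongly convex norm, a positive smooth measure and nowhere maximal rank satisfies no $\cd(K,N)$ condition. We give a short and elementary proof. First, the constant rank theorem provides an open set of pairs of points joined by a unique geodesic, which depends smoothly on the pair. Then, we violate the Brunn--Minkowski inequality with a cube and a thin box, at an interpolation time close to zero. The argument needs just one point of non-maximal rank, and it includes the case $N=\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a direct proof that smooth sub-Finsler manifolds which are not Finsler admit no curvature-dimension bound in the sense of Lott--Sturm--Villani. We first review what is known, and then describe the argument.

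\subsection{The curvature-dimension condition in sub-Riemannian geometry}

The $\cd(K,N)$ condition of Sturm \cite{Stu06a,Stu06b} and Lott--Villani \cite{LV09} expresses, through optimal transport, that a metric measure space has Ricci curvature at least $K$ and dimension at most $N$. It agrees with the differential notion on Riemannian manifolds, and on Finsler ones as well \cite{Oht09}. Among its consequences is the Brunn--Minkowski inequality $\BM(K,N)$, a lower bound for the measure of the set $M_t(A,B)$ of $t$-midpoints between two sets $A$ and $B$.

Juillet disproved $\BM(K,N)$, and thus $\cd(K,N)$, in the Heisenberg groups \cite{Jui09} and later in all sub-Riemannian manifolds of nowhere maximal rank \cite{Jui21}. The failure of $\cd(K,N)$ was extended to classes of almost-Riemannian manifolds by Magnabosco and Rossi \cite{MR23a}, to all non-Riemannian structures by Rizzi and Stefani \cite{RS23}, and to arbitrary Radon measures of full support by Navarro and Pan \cite{NP25}. The last two works rely on infinitesimal Hilbertianity, which is lost when the scalar product is replaced by a norm.

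\subsection{The sub-Finsler case}

Denote by $r(x)$ the rank of the distribution at $x$. The main result of \cite{MR23b} is the following.

\begin{theorem}[{\cite[Thm.\ 1.5]{MR23b}}]\label{thm:MR}
Consider a complete $n$-dimensional sub-Finsler manifold $M$, whose norm is smooth and strongly convex, and a positive smooth measure $\m$ on it. If $r(x)<n$ at all points, then $\cd(K,N)$ fails in $(M,\di_{SF},\m)$ for all $K\in\R$ and $N\in(1,\infty)$.
\end{theorem}

In the journal version \cite{MR26a}, the norm is assumed to be analytic. The argument of \cite{MR23b} follows Juillet's and contradicts $\BM(K,N)$ at time $t=1/2$. It requires a geodesic with no abnormal sub-segments, sought through the semiconcavity of the distance from a hypersurface. It then uses the smoothness of the distance along that geodesic, a lower bound on the geodesic dimension, separate treatments of ample and non-ample geodesics, and the inverse geodesic map.

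For arbitrary norms, $\cd(K,N)$ was disproved in the Heisenberg group in \cite{BMRT24}, and very recently in all non-abelian Carnot groups in \cite{MR26b}. Together with a blow-up at a regular point (see \cite{MR24}), the latter result offers a second route to Theorem \ref{thm:MR}. Its proof takes more than fifty pages and combines quotients of Carnot groups, fine properties of $BV$ functions and limits of transport problems.

\subsection{Main result}

We prove the statement below. It contains Theorem \ref{thm:MR}, as well as its Brunn--Minkowski version \cite[Thm.\ 4.26]{MR23b}.

\begin{theorem}\label{thm:main}
Consider a complete $n$-dimensional sub-Finsler manifold $M$, whose norm is smooth and strongly convex, and a positive smooth measure $\m$ on it. If $r(o)<n$ at some point $o\in M$, then $\BM(K,N)$ and $\cd(K,N)$ both fail in $(M,\di_{SF},\m)$, for all $K\in\R$ and $N\in(1,\infty]$.
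\end{theorem}

The idea is to look at small interpolation times. As $t\to0$, the Brunn--Minkowski inequality forces $\log\m(M_t(A,B))$ to grow at a rate of at least $\log(\m(B)/\m(A))$, up to an additive constant. We make this rate large by flattening a box $A$, centered at $o$, in a non-horizontal direction. But geodesics leave $o$ horizontally, so to first order they do not thicken the box, and the actual growth rate stays bounded.

To make this rigorous we only need one smooth family of geodesics, joining the points near $o$ to the points of some open set. This amounts to finding a regular point of the exponential map. We observe that the image of its differential always contains the distribution, so that the H\"ormander condition makes any point of maximal rank regular. None of the tools listed in the previous section is used. On the other hand, we do not recover the results of \cite{MR23b,BMRT24,MR26b} on general non-smooth norms.

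Several ingredients have a history. Testing $\BM(K,N)$ on small sets by linearizing the midpoint map is Juillet's idea \cite{Jui09,Jui21}, also used in \cite{MR23b}. The faster contraction of non-horizontal directions is the phenomenon measured by the geodesic dimension of \cite{ABR18}. Lemma \ref{lem:unique} is the classical Hamilton--Jacobi sufficient condition for optimality, cf.\ \cite[Ch.\ 17]{AS04}. In sub-Riemannian geometry, the existence of regular points of the exponential map is due to Agrachev \cite{Agr09}. Our proof of Lemma \ref{lem:regular} instead borrows the maximal rank argument from Krener's accessibility theorem \cite{Kre74}. We have not seen elsewhere this use of Krener's argument, nor the thin box construction.

\subsection*{Structure of the paper}

Section \ref{sec:prelim} fixes the definitions and puts the Brunn--Minkowski inequality in logarithmic form. The smooth family of geodesics is built in Section \ref{sec:geometry}, and Theorem \ref{thm:main} is proved in Section \ref{sec:failure}.

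\section{Preliminaries}\label{sec:prelim}

\subsection{The Brunn--Minkowski inequality}

Let $(\mathsf X,\di,\m)$ be a proper geodesic metric space with a locally finite Borel measure of full support. Geodesics are always minimizing and of constant speed. For compact sets $A,B\subset\mathsf X$ and $t\in(0,1)$, the set
\[
M_t(A,B):=\{\gamma(t)\,:\,\gamma\colon[0,1]\to\mathsf X\text{ is a geodesic},\ \gamma(0)\in A,\ \gamma(1)\in B\}
\]
is compact. Let $\Theta$ be the minimum of $\di$ on $A\times B$ if $K\geq0$, and its maximum if $K<0$. For $N\in(1,\infty)$, put $y:=\theta\sqrt{|K|/(N-1)}$ and
\[
\tau^{(t)}_{K,N}(\theta):=t^{\frac1N}\sigma^{1-\frac1N},\qquad
\sigma:=\begin{cases}
t&\text{if }y=0,\\
\sinh(ty)/\sinh y&\text{if }K<0,\ y>0,\\
\sin(ty)/\sin y&\text{if }K>0,\ 0<y<\pi,\\
+\infty&\text{if }K>0,\ y\geq\pi.
\end{cases}
\]

\begin{definition}
The inequality $\BM(K,N)$ holds if, for all compact sets $A,B$ of positive measure and all $t\in(0,1)$,
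\begin{align*}
\m(M_t(A,B))^{\frac1N}&\geq\tau^{(1-t)}_{K,N}(\Theta)\,\m(A)^{\frac1N}+\tau^{(t)}_{K,N}(\Theta)\,\m(B)^{\frac1N}&&\text{when }N<\infty,\\
\log\m(M_t(A,B))&\geq(1-t)\log\m(A)+t\log\m(B)+\tfrac K2\,t(1-t)\Theta^2&&\text{when }N=\infty.
\end{align*}
\end{definition}

The only property of the curvature-dimension condition that we need is the standard implication
\begin{equation}\label{eq:CDBM}
\cd(K,N)\ \Longrightarrow\ \BM(K,N),
\end{equation}
see \cite[Prop.\ 2.1]{Stu06b} for $N<\infty$ and \cite[Thm.\ 30.7]{Vil09} for $N=\infty$.

\begin{lemma}\label{lem:log}
Assume $\BM(K,N)$ and fix $D>0$. There is a constant $C_0$ such that
\begin{equation}\label{eq:log}
\log\frac{\m(M_t(A,B))}{\m(A)}\geq t\log\frac{\m(B)}{\m(A)}-C_0t
\end{equation}
for all $t\in(0,1)$ and all compact sets $A,B$ of positive measure with $\diam(A\cup B)\leq D$.
\end{lemma}

\begin{proof}
If $N=\infty$, take $C_0=|K|D^2/2$. Otherwise, let $\kappa:=D\sqrt{|K|/(N-1)}$. By concavity,
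\[
\frac{\sinh(ty)}{\sinh y}=e^{-(1-t)y}\,\frac{1-e^{-2ty}}{1-e^{-2y}}\geq te^{-(1-t)y},
\]
while $\sigma\geq t$ for $K\geq0$. Hence $\tau^{(t)}_{K,N}(\Theta)\geq te^{-\kappa(1-t)}$ in all cases. The weighted arithmetic-geometric mean inequality now gives
\[
\m(M_t(A,B))^{\frac1N}\geq e^{-2\kappa t(1-t)}\,\m(A)^{\frac{1-t}N}\,\m(B)^{\frac tN},
\]
and \eqref{eq:log} follows with $C_0=2\kappa N$.
\end{proof}

\subsection{Sub-Finsler structures}

We adopt the setting of \cite{MR23b}. Let $M$ be a connected $n$-dimensional manifold without boundary. Let $X_1,\dots,X_k$ be smooth vector fields satisfying the \emph{H\"ormander condition}: together with their iterated brackets, they span the tangent space at each point. Set
\[
\xi(x)u:=\sum_{i=1}^ku_iX_i(x)\quad(u\in\R^k),\qquad\dis_x:=\im\xi(x),\qquad r(x):=\dim\dis_x.
\]
Note that $\dis_x\neq\{0\}$, since otherwise all brackets would vanish at $x$. We fix a norm $\norm{\cdot}$ on $\R^k$ which is \emph{smooth and strongly convex}: the function $L:=\frac12\norm{\cdot}^2$ is strongly convex, and smooth away from the origin. In particular, its Hessian is positive definite there. A measure is \emph{positive and smooth} if it has a positive smooth density in every chart.

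An absolutely continuous curve $\gamma$ is \emph{admissible}, with control $u\in L^2$, if $\dot\gamma=\xi(\gamma)u$ almost everywhere. The distance $\di_{SF}(a,b)$ is the infimum of $\int\norm{u}\de t$ over the admissible curves from $a$ to $b$ and their controls. By the Chow--Rashevskii theorem \cite[Thm.\ 3.31]{ABB20} and the equivalence of norms on $\R^k$, it is finite and induces the topology of $M$. We assume that $\di_{SF}$ is complete, so the space is proper and geodesic by the Hopf--Rinow theorem.

Finally, a geodesic $\gamma$ of speed $v$ is locally Lipschitz in charts, and at almost every time
\begin{equation}\label{eq:velocity}
\dot\gamma(t)=\xi(\gamma(t))u\qquad\text{for some }u\in\R^k\text{ with }\norm u\leq v.
\end{equation}
Indeed, $\gamma(t)$ is joined to $\gamma(t+\varepsilon)$ by an admissible curve with $\int\norm u\leq v\varepsilon+\varepsilon^2$. In a chart this curve stays within $O(\varepsilon)$ of $\gamma(t)$, whence $\gamma(t+\varepsilon)-\gamma(t)=\xi(\gamma(t))\int u+O(\varepsilon^2)$.

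\section{A smooth family of geodesics}\label{sec:geometry}

Fix any point $o\in M$ and a chart $U\subset\R^n$ in which $o=0$. We regard $\xi(x)$ as an $n\times k$ matrix.

\subsection{The Hamiltonian and short geodesics}

Let $h(w):=\max_u\,(w\cdot u-L(u))$ be the Legendre transform of $L$. The maximum is attained only at $u=\nabla h(w)$, and $\nabla h=(\nabla L)^{-1}$. By the inverse function theorem, $h$ is smooth with positive definite Hessian on $\R^k\setminus\{0\}$. Define the Hamiltonian $H(x,\lambda):=h(\xi(x)^\top\lambda)$. On the open set $\{H>0\}$ it is smooth and has the following properties.
\begin{itemize}
\item[(H1)] $\lambda\cdot\xi(x)u-H(x,\lambda)\leq\frac12\norm u^2$ for all $u\in\R^k$. Equality holds exactly for $u=\nabla h(\xi(x)^\top\lambda)$, and in this case $\xi(x)u=H_\lambda(x,\lambda)$.
\item[(H2)] The matrix $H_{\lambda\lambda}=\xi\,(\nabla^2h)\,\xi^\top$ is positive semidefinite, with image $\dis_x$.
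\end{itemize}

Choose $p_0\in\R^n$ with $H(0,p_0)>0$. The method of characteristics \cite[Sec.\ 3.2]{Eva10}, with $p$ treated as an additional space variable, gives a smooth solution $S(t,x,p)$ of
\begin{equation}\label{eq:HJ}
\partial_tS+H(x,S_x)=0,\qquad S(0,x,p)=p\cdot x,
\end{equation}
on a neighborhood $I\times U\times V$ of $(0,0,p_0)$, up to shrinking $U$. The matrix $W:=(S_{p_ix_j})_{i,j}$ is the identity at $t=0$. Shrinking the neighborhood again, we may assume that on all of it $W$ is invertible, $H(x,S_x)>0$, and $\norm{\nabla h(\xi(x)^\top S_x)}\leq\Lambda$ for some constant $\Lambda>0$.

Take $T>0$ so small that $[0,T]\subset I$ and $U$ contains the closed $\di_{SF}$-ball of center $o$ and radius $2\Lambda T$. Let $U_0$ be the open $\di_{SF}$-ball of center $o$ and radius $\Lambda T$. For $(a,p)\in U_0\times V$, denote by $x(t;a,p)$ the solution of
\begin{equation}\label{eq:ODE}
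\dot x=H_\lambda\big(x,S_x(t,x,p)\big),\qquad x(0)=a.
\end{equation}
It is admissible, with control $\bar u=\nabla h(\xi(x)^\top S_x)$ of norm at most $\Lambda$. Thus it remains in the closed ball, it exists on $[0,T]$, and it is smooth in $(t,a,p)$.

\begin{lemma}\label{lem:unique}
For $(a,p)\in U_0\times V$, the curve $x(\cdot\,;a,p)$ is the only geodesic, parametrized on $[0,T]$, from $a$ to $b:=x(T;a,p)$.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,T]\to M$ be a geodesic from $a$ to $b$. Its speed is $v=\di_{SF}(a,b)/T\leq\Lambda$, so it stays in $U$. By \eqref{eq:velocity}, \eqref{eq:HJ} and (H1), for almost every $t$,
\begin{equation}\label{eq:calibration}
\frac{\mathrm d}{\mathrm dt}S(t,\gamma(t),p)=S_x\cdot\xi(\gamma)u-H(\gamma,S_x)\leq\tfrac12\norm u^2\leq\tfrac12v^2.
\end{equation}
Along $x(\cdot\,;a,p)$, with its control $\bar u$, the first inequality is an equality. Hence, by Cauchy--Schwarz,
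\[
S(T,b,p)-S(0,a,p)=\frac12\int_0^T\norm{\bar u}^2\de t\geq\frac{\di_{SF}(a,b)^2}{2T}=\frac{Tv^2}2.
\]
Therefore \eqref{eq:calibration} is an equality almost everywhere. By (H1), $\gamma$ solves \eqref{eq:ODE}, and so $\gamma=x(\cdot\,;a,p)$.
\end{proof}

\subsection{A regular point of the exponential map}

Consider the exponential map at $o$ and time $T$, that is, $E\colon V\to U$ with $E(p):=x(T;0,p)$.

\begin{lemma}\label{lem:regular}
There exists $\bar p\in V$ such that $d_{\bar p}E$ is invertible.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:image}
\dis_{E(p)}\subset\im d_pE\qquad\text{for all }p\in V.
\end{equation}
Differentiate \eqref{eq:HJ} once and twice with respect to $p$, and evaluate at $(t,x(t;0,p),p)$. Since $\dot x=H_\lambda$, along this curve we find
\[
\frac{\mathrm d}{\mathrm dt}S_p=0,\qquad\frac{\mathrm d}{\mathrm dt}S_{pp}=-R(t),\qquad\text{where }R(t):=WH_{\lambda\lambda}W^\top.
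\]
At $t=0$ we have $S_p=x(0)=0$ and $S_{pp}=0$. It follows that $S_p(T,E(p),p)=0$ for all $p\in V$. Differentiating this identity in $p$ gives
\[
W\,d_pE=-S_{pp}=\int_0^TR(t)\de t=:G,
\]
with $W$ and $S_{pp}$ evaluated at $(T,E(p),p)$. By (H2), the matrices $R(t)$ are symmetric and positive semidefinite. As they are continuous in $t$, we get $\ker G\subset\ker R(T)$. Passing to orthogonal complements,
\[
\im G\supset\im R(T)=W\dis_{E(p)}.
\]
Since $W$ is invertible, \eqref{eq:image} follows.

Now choose $\bar p\in V$ at which the rank of $dE$ is largest. The rank is then constant near $\bar p$. By the constant rank theorem, $E$ maps a neighborhood of $\bar p$ onto a submanifold $\Sigma$ with $T_{E(p)}\Sigma=\im d_pE$. By \eqref{eq:image}, the fields $X_1,\dots,X_k$ are tangent to $\Sigma$ at all of its points, and so are their iterated brackets. The H\"ormander condition yields $\dim\Sigma=n$.
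\end{proof}

\begin{prop}\label{prop:family}
There are a point $b_0\in U$, neighborhoods $\mathcal A$ of $o$ and $\mathcal B$ of $b_0$, and a smooth map $\Gamma\colon[0,1]\times\mathcal A\times\mathcal B\to U$ such that, for all $(a,b)\in\mathcal A\times\mathcal B$, the curve $\Gamma(\cdot,a,b)$ is the only geodesic from $a$ to $b$ and $\partial_t\Gamma(0,a,b)\in\dis_a$.
\end{prop}

\begin{proof}
Let $b_0:=E(\bar p)$. By Lemma \ref{lem:regular}, the map $(a,p)\mapsto(a,x(T;a,p))$ has invertible differential at $(0,\bar p)$. Hence it has a smooth inverse $(a,b)\mapsto(a,p(a,b))$ near $(0,b_0)$. Set $\Gamma(t,a,b):=x(tT;a,p(a,b))$. The two properties follow from Lemma \ref{lem:unique} and from \eqref{eq:ODE}.
\end{proof}

\section{Failure of the \texorpdfstring{$\cd(K,N)$}{CD(K,N)} condition}\label{sec:failure}

From now on $r(o)<n$. We choose the chart of Section \ref{sec:geometry} so that $\dis_o\subset\{x_n=0\}$.

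\subsection{Volume growth of a thin box}

With $b_0$ as in Proposition \ref{prop:family}, define for small $t>0$
\[
A_t:=[-t^2,t^2]^{n-1}\times[-t^3,t^3]\subset\mathcal A,\qquad B_t:=b_0+[-t^2,t^2]^n\subset\mathcal B.
\]

\begin{prop}\label{prop:box}
There are constants $c,C_1>0$ such that, for all small $t>0$,
\[
\m(B_t)\geq\frac ct\,\m(A_t)\qquad\text{and}\qquad\m\big(M_t(A_t,B_t)\big)\leq(1+C_1t)\,\m(A_t).
\]
\end{prop}

\begin{proof}
The first estimate holds because $\Leb^n(A_t)=t\,\Leb^n(B_t)$ and the density of $\m$ is continuous and positive. For the second one, set
\[
\gamma(t):=\Gamma(t,0,b_0),\qquad P_t:=\partial_a\Gamma(t,0,b_0),\qquad Q_t:=\partial_b\Gamma(t,0,b_0).
\]
Since $\Gamma(0,a,b)=a$, we have $P_t=\mathrm{Id}+O(t)$ and $Q_t=tQ+O(t^2)$, where $Q:=\partial_b\partial_t\Gamma(0,0,b_0)$. Moreover, $\partial_t\Gamma(0,0,b)\in\dis_o\subset\{x_n=0\}$ for every $b\in\mathcal B$, so \emph{the last row of $Q$ vanishes}.

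Let $a\in A_t$ and $b\in B_t$. Both $a$ and $b-b_0$ are $O(t^2)$, so Taylor's formula gives, uniformly in $a$ and $b$,
\begin{align*}
\Gamma(t,a,b)&=\gamma(t)+P_ta+Q_t(b-b_0)+O(t^4)\\
&=\gamma(t)+P_t(a+e),\qquad\text{with }e=tQ(b-b_0)+O(t^4).
\end{align*}
The first $n-1$ coordinates of $e$ are $O(t^3)$ and the last one is $O(t^4)$. In other words, $e\in Ct\,A_t$ for a constant $C$ independent of $t$, $a$ and $b$. By Proposition \ref{prop:family}, every point of $M_t(A_t,B_t)$ has the form $\Gamma(t,a,b)$, and thus
\[
M_t(A_t,B_t)\subset\gamma(t)+(1+Ct)\,P_tA_t.
\]
The set on the right has Lebesgue measure
\[
(1+Ct)^n\,|\det P_t|\,\Leb^n(A_t)=(1+O(t))\,\Leb^n(A_t).
\]
Both this set and $A_t$ lie within Euclidean distance $O(t)$ of the origin. There, the density of $\m$ equals its value at $0$ up to a factor $1+O(t)$. The second estimate follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

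By \eqref{eq:CDBM}, it suffices to rule out $\BM(K,N)$. Suppose that it holds. For small $t$, the sets $A_t$ and $B_t$ lie in a fixed compact set. Applying Lemma \ref{lem:log} to them at time $t$, and using Proposition \ref{prop:box}, we obtain
\[
C_1t\ \geq\ \log\frac{\m(M_t(A_t,B_t))}{\m(A_t)}\ \geq\ t\log\frac ct-C_0t.
\]
Thus $\log(c/t)\leq C_0+C_1$ for all small $t>0$, which is absurd. \qed

\begin{remark}
The hypotheses on the norm served only to make $h$ smooth, with positive definite Hessian, near the single covector $\xi(o)^\top p_0$. Hence Theorem \ref{thm:main} also holds for the $\ell^q$-norms with $1<q<\infty$, provided that no $X_i$ vanishes at $o$: choose $p_0$ with $p_0\cdot X_i(o)\neq0$ for all $i$. Likewise, it is enough that the density of $\m$ be positive and locally Lipschitz.
\end{remark}

\begin{thebibliography}{BMRT24}

\bibitem[ABB20]{ABB20}
A.~Agrachev, D.~Barilari, and U.~Boscain.
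\newblock \emph{A comprehensive introduction to sub-Riemannian geometry}.
\newblock Cambridge University Press, 2020.

\bibitem[ABR18]{ABR18}
A.~Agrachev, D.~Barilari, and L.~Rizzi.
\newblock Curvature: a variational approach.
\newblock \emph{Mem. Amer. Math. Soc.}, 256(1225), 2018.

\bibitem[Agr09]{Agr09}
A.~Agrachev.
\newblock Any sub-Riemannian metric has points of smoothness.
\newblock \emph{Dokl. Akad. Nauk}, 424(3):295--298, 2009.

\bibitem[AS04]{AS04}
A.~Agrachev and Yu.~Sachkov.
\newblock \emph{Control theory from the geometric viewpoint}.
\newblock Springer, 2004.

\bibitem[BMRT24]{BMRT24}
S.~Borza, M.~Magnabosco, T.~Rossi, and K.~Tashiro.
\newblock Measure contraction property and curvature-dimension condition on sub-Finsler Heisenberg groups.
\newblock arXiv:2402.14779, 2024.

\bibitem[Eva10]{Eva10}
L.~C. Evans.
\newblock \emph{Partial differential equations}.
\newblock American Mathematical Society, second edition, 2010.

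\bibitem[Jui09]{Jui09}
N.~Juillet.
\newblock Geometric inequalities and generalized Ricci bounds in the Heisenberg group.
\newblock \emph{Int. Math. Res. Not. IMRN}, 2009(13):2347--2373, 2009.

\bibitem[Jui21]{Jui21}
N.~Juillet.
\newblock Sub-Riemannian structures do not satisfy Riemannian Brunn--Minkowski inequalities.
\newblock \emph{Rev. Mat. Iberoam.}, 37(1):177--188, 2021.

\bibitem[Kre74]{Kre74}
A.~J. Krener.
\newblock A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems.
\newblock \emph{SIAM J. Control}, 12:43--52, 1974.

\bibitem[LV09]{LV09}
J.~Lott and C.~Villani.
\newblock Ricci curvature for metric-measure spaces via optimal transport.
\newblock \emph{Ann. of Math. (2)}, 169(3):903--991, 2009.

\bibitem[MR23a]{MR23a}
M.~Magnabosco and T.~Rossi.
\newblock Almost-Riemannian manifolds do not satisfy the curvature-dimension condition.
\newblock \emph{Calc. Var. Partial Differential Equations}, 62(4):Paper No.~123, 2023.

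\bibitem[MR23b]{MR23b}
M.~Magnabosco and T.~Rossi.
\newblock Failure of the curvature-dimension condition in sub-Finsler manifolds.
\newblock arXiv:2307.01820, 2023.

\bibitem[MR24]{MR24}
M.~Magnabosco and T.~Rossi.
\newblock A review of the tangent space in sub-Finsler geometry and applications to the failure of the $\mathsf{CD}$ condition.
\newblock arXiv:2404.16460, 2024.

\bibitem[MR26a]{MR26a}
M.~Magnabosco and T.~Rossi.
\newblock Failure of the curvature-dimension condition in sub-Finsler manifolds.
\newblock \emph{J. Geom. Anal.}, 36(8):Paper No.~276, 2026.

\bibitem[MR26b]{MR26b}
M.~Magnabosco and T.~Rossi.
\newblock Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition.
\newblock arXiv:2612.07494, 2026.

\bibitem[NP25]{NP25}
D.~Navarro and J.~Pan.
\newblock Universal non-CD of sub-Riemannian manifolds.
\newblock arXiv:2507.00471, 2025.

\bibitem[Oht09]{Oht09}
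S.~Ohta.
\newblock Finsler interpolation inequalities.
\newblock \emph{Calc. Var. Partial Differential Equations}, 36(2):211--249, 2009.

\bibitem[RS23]{RS23}
L.~Rizzi and G.~Stefani.
\newblock Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries.
\newblock \emph{J. Funct. Anal.}, 285(9):Paper No.~110099, 2023.

\bibitem[Stu06a]{Stu06a}
K.-T. Sturm.
\newblock On the geometry of metric measure spaces. I.
\newblock \emph{Acta Math.}, 196(1):65--131, 2006.

\bibitem[Stu06b]{Stu06b}
K.-T. Sturm.
\newblock On the geometry of metric measure spaces. II.
\newblock \emph{Acta Math.}, 196(1):133--177, 2006.

\bibitem[Vil09]{Vil09}
C.~Villani.
\newblock \emph{Optimal transport: old and new}.
\newblock Springer, 2009.

\end{thebibliography}

\end{document}
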